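\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Hot Spots Constant]{The Hot Spots Constant in the supremum norm and for higher eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B50, 35J05, 35P15.}

\begin{abstract}
For a first nontrivial Neumann eigenfunction $u$ of a bounded Lipschitz domain $D \subset \R^d$ we prove, in every dimension,
$$ \|u\|_{L^{\infty}(D)} \leq 1.67 \cdot \|u\|_{L^{\infty}(\partial D)}.$$
The best previous constant was $3.164\dots$, and we show that the inequality is false with $\sqrt{e} = 1.648\dots$. We also find the asymptotics, as $d \to \infty$, of the best constant in $\max_D u \leq C \max_{\partial D} u$ for the first $k$ eigenfunctions, whenever $\log k = o(d)$. It is $\exp(2^{k/d-1}) + o(1)$ for $k \leq d$, and it stays bounded exactly when $k$ grows at most polynomially in $d$.
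\end{abstract}

\maketitle

\section{Introduction}
Throughout, a domain is a bounded, connected, open set $D \subset \R^d$, $d \geq 2$, with Lipschitz boundary. We write $0 = \mu_0 < \mu_1 \leq \mu_2 \leq \dots$ for the eigenvalues of
\begin{align*}
-\Delta u &= \mu u \quad \mbox{in}~ D,\\
\frac{\partial u}{\partial \nu} &= 0 \quad \mbox{on}~\partial D,
\end{align*}
and $\lambda_1$ for the first Dirichlet eigenvalue. The eigenfunctions are continuous on $\overline{D}$ \cite{nittka}. Rauch's Hot Spots Conjecture (see \cite{bb}) predicts that an eigenfunction belonging to $\mu_1$ has its extrema on $\partial D$. A recent preprint \cite{openai} proves this for smooth simply connected planar domains. The conjecture fails for some planar domains with holes \cite{burdzy, bw} and for some convex domains in high dimensions \cite{dd}. This paper is about the size of the failure.

\section{Results}
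\subsection{Main Result.} Steinerberger \cite{stein} showed that the first nontrivial eigenfunction satisfies
\begin{equation}\label{one}
\max_{D} u \leq C \cdot \max_{\partial D} u
\end{equation}
with $C = 60$ in all dimensions, and Mariano, Panzo \& Wang \cite{mpw} lowered this to $5.11$. Let
$$\phi_d(r) = \Gamma(d/2) (2/r)^{d/2-1} J_{d/2-1}(r)$$
be the radial solution of $-\Delta \phi = \phi$ in $\R^d$ with $\phi_d(0) = 1$. Let $j_d$ be its first positive zero and let $p_d^2$ be the eigenvalue $\mu_1$ of the unit ball. De Dios Pont, Hsu \& Taylor \cite{dht} proved that the best constant in \eqref{one} in dimension $d$ is $S_d = 1/\phi_d(p_d)$. One has $S_2 = 3.164\dots$ and $S_d \to \sqrt{e}$.

The proof in \cite{stein}, and the numerical example of Kleefeld \cite{kleefeld} discussed there, are phrased in terms of the inequality
\begin{equation}\label{two}
\|u\|_{L^{\infty}(D)} \leq C \cdot \|u\|_{L^{\infty}(\partial D)}.
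\end{equation}
Let $K_d$ be the best constant in \eqref{two} in dimension $d$. Clearly $K_d \leq S_d$, and it was pointed out in \cite{mpw} that the two problems need not be equivalent. The extremizing sequences of \cite{dht} give no information on $K_d$, because their boundary values are unbounded from below. Inequality \eqref{two} has been studied for convex planar domains \cite{djy, djy2}. For general planar domains the known range was $1.001 \leq K_2 \leq 3.165$, the lower bound being numerical. We determine the best dimension-free constant in \eqref{two} to within $1.3\%$.

\begin{thm}\label{thm1} Let $u$ be an eigenfunction belonging to $\mu_1$ on a domain $D \subset \R^d$ and let $\theta = \|u\|_{L^{\infty}(\partial D)}/(\max_{\partial D} u - \min_{\partial D} u)$. Then $1/2 \leq \theta < 1$ and
\begin{equation}\label{theta}
\max_{D} u \leq \frac{1}{\phi_d(\theta^{1/d} p_d)} \cdot \max_{\partial D} u.
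\end{equation}
Moreover,
\begin{equation}\label{main}
\|u\|_{L^{\infty}(D)} \leq \frac{\|u\|_{L^{\infty}(\partial D)}}{\phi_d(2^{-1/d} p_d)} \leq 1.67 \cdot \|u\|_{L^{\infty}(\partial D)},
\end{equation}
and, as $d \to \infty$,
\begin{equation}\label{asym}
K_d = \sqrt{e} \left( 1 + \frac{3/4 - \log 2}{d} + O(d^{-2}) \right).
\end{equation}
\end{thm}

\textit{Remarks.}
\begin{enumerate}
\item Since $\log 2 < 3/4$, the best dimension-free constant $K = \sup_d K_d$ satisfies
$$1.648\ldots = \sqrt{e} < K \leq 1.67,$$
and $K = K_d$ for some finite $d$.
\item In the plane, the proof gives $1.27 \leq K_2 \leq 1.62$. The possibility that $K_2$ is close to $1$ had been raised in \cite{stein}.
\item Since $\theta < 1$, inequality \eqref{theta} improves on the constant $S_d$ for every domain. For each fixed $\theta \in [1/2,1)$ it is sharp up to $O(d^{-2})$, see \S 3.4.
\item All our examples can be taken to have smooth boundary.
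\end{enumerate}

\subsection{Other eigenfunctions.} The general theorem of \cite{stein} gives \eqref{one} for the $k$-th eigenfunction under the hypothesis $\mu_k < \lambda_1$, with a constant depending on $\mu_k/\lambda_1$ and on $d$. (For the number of Neumann eigenvalues below $\lambda_1$ in high dimensions, see Filonov \cite{fil}.) We give the sharp constant in high dimensions, in terms of the index alone.

Let $S_{d,k} \in [1,\infty]$ be the best constant such that \eqref{one} holds for all domains in $\R^d$ and all eigenfunctions belonging to one of $\mu_1, \dots, \mu_k$. Thus $S_{d,1} = S_d$. For an integer $\ell \geq 1$ and $t \geq 0$, let
$$ G_{\ell}(t) = \sup \left\{ \exp(-\mathbb{E} \log a) :~ \tfrac{1}{\ell+1} \leq a \leq 1, \quad \mathbb{P}\big(a^{(1)} + \dots + a^{(\ell)} < 1\big) \leq t \right\},$$
where $a$ is a random variable and the $a^{(i)}$ are independent copies of it. The function $G_\ell$ is continuous and nondecreasing (see \S 3.7), with $G_\ell(0) = \ell$ and $G_\ell(1) = \ell+1$. For $t \leq 1$ we have $G_1(t) = 2^t$.

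\begin{thm}\label{thm2} Let $d \to \infty$ and let $k = k(d) \geq 1$ satisfy $\log k = o(d)$. Define $\ell \geq 1$ and $t \in (0,1)$ by
$$ \binom{d+\ell-1}{\ell-1} \leq k < \binom{d+\ell}{\ell}, \qquad k = t \binom{d+\ell}{\ell}.$$
Then
$$ \log S_{d,k} = \left(\tfrac12 + o(1)\right) G_{\ell}(t).$$
\end{thm}

In particular,
$$ S_{d,k} = \exp\big(2^{k/d - 1}\big) + o(1) \qquad \mbox{for}~ 1 \leq k \leq d.$$
So the limit $\sqrt{e}$ persists exactly for $k = o(d)$, and $S_{d,d} \to e$. If $k \sim d^{\alpha}$ and $\alpha>0$ is not an integer, then $S_{d,k} \to e^{\lceil \alpha \rceil/2}$. Since $S_{d,k}$ is monotone in $k$, we have $\limsup_{d} S_{d,k} < \infty$ if and only if $k \leq d^{O(1)}$.

It is asked in \cite{stein} whether the condition $\mu < \lambda_1$ can be relaxed. It cannot be replaced by $\mu < (1+\eps) \lambda_1$, for any $d \geq 2$ and $\eps > 0$: in \S 3.5 we construct such an eigenfunction that is negative on all of $\partial D$.

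\section{Proof}
The argument is organized as follows.
\begin{enumerate}
\item \S 3.1 proves the upper bounds in Theorem \ref{thm1}. Talenti's inequality \cite{talenti} was first applied to this problem in \cite{dht}; we use it in the manner of Chiti \cite{chiti}. The additional input is $\int_D u = 0$, which forces the negative part of $u$ to occupy a definite share of the volume. \S 3.2 evaluates the constants.
\item \S 3.3 constructs domains with a perforated interior wall. Such Neumann sieves were suggested for the Hot Spots problem in \cite{jn}, and spherical ones are the main tool of \cite{dht}. We need general surfaces and higher eigenfunctions, so we give a proof. \S 3.4 completes the proof of Theorem \ref{thm1}.
\item \S 3.5 extends the thin shell construction of \cite{dht} from the ball to other domains. This bounds $S_{d,k}$ from below in terms of the inradius.
\item \S 3.6 and \S 3.7 prove the upper bound in Theorem \ref{thm2}, and \S 3.8 proves the lower bound.
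\end{enumerate}

We write $\phi = \phi_d$, and $B_r$ for the ball of radius $r$ about the origin. If $j_d = z_1 < z_2 < \dots$ are the positive zeros of $\phi$, then $j_d > d/2-1$ and (see \cite{watson})
\begin{equation}\label{prod}
\phi(r) = \prod_{n} \Big(1 - \frac{r^2}{z_n^2}\Big), \qquad \sum_n z_n^{-2} = \frac{1}{2d}, \qquad \sum_n z_n^{-4} = \frac{1}{2d^2(d+2)}.
\end{equation}
Expanding the logarithm gives
\begin{align}
\frac{r^2}{2d} \leq -\log \phi(r) &\leq \frac{r^2}{2d} \Big(1 - \frac{r^2}{j_d^2}\Big)^{-1} && \mbox{for}~ r < j_d, \label{log1}\\
-\log \phi(r) &= \frac{r^2}{2d} + \frac{1}{4d} + O(d^{-2}) && \mbox{for}~ r^2 = d + O(1). \label{log2}
\end{align}
For $r < j_d$, the average of $\phi/\phi(r)$ over $B_r$ is
$$ H(r) = -\frac{d \, \phi'(r)}{r \phi(r)} = \sum_n \frac{2d}{z_n^2 - r^2}.$$
Hence $H$ is increasing, $H \geq 1$, and $H(r) = 1 + O(1/d)$ if $r^2 = O(d)$.

\subsection{An upper bound on $\max u$.}
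\begin{lemma}\label{upper} Let $u$ be a Neumann eigenfunction with eigenvalue $1$ on $D$, and let $|D| = |B_R|$ with $R < j_d$. Then $u$ takes both signs on $\partial D$. If $-b \leq u \leq a$ on $\partial D$, then
$$ \max_D u \leq \frac{a}{\phi(\theta^{1/d} R)}, \qquad \mbox{where} \quad \theta = \frac{\max(a,b)}{a+b}.$$
\end{lemma}
\begin{proof} If $u \leq 0$ on $\partial D$, then $u_+$ is a nonzero element of $H^1_0(D)$ with Rayleigh quotient $1$. This contradicts the Faber--Krahn inequality $\lambda_1 \geq j_d^2/R^2$. The same applies to $-u$, so $a, b > 0$.

We may assume $M = \max u > a$. Let $U(r)$, $0 \leq r \leq R$, be the symmetric decreasing rearrangement of $u$ and let $|B_{r_a}| = |\{u > a\}|$. Then $U$ is continuous, $U(0) = M$ and $U(r_a) = a$. The sets $\{u > c\}$ with $c > a$ are compactly contained in $D$. Hence $U$ is locally absolutely continuous on $(0,r_a)$ and satisfies Talenti's inequality \cite{talenti} there:
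$$ -r^{d-1} U'(r) \leq I(r) := \int_0^r U(s) s^{d-1} ds \qquad \mbox{a.e.}$$
Let $\Phi(r) = \int_0^r \phi(s) s^{d-1} ds = -r^{d-1} \phi'(r)$. Then
$$ (U \Phi - \phi I)' = U' \Phi - \phi' I = \Phi \cdot (U' + r^{1-d} I) \geq 0,$$
so $U \Phi \geq \phi I$. It follows that $U' \phi - U \phi' \geq r^{1-d}(U\Phi - \phi I) \geq 0$. Thus $U/\phi$ is nondecreasing, and
\begin{equation}\label{chiti}
M \phi(r) \leq U(r) \leq a \, \phi(r)/\phi(r_a) \qquad \mbox{for}~ 0 \leq r \leq r_a.
\end{equation}
In particular there is $\rho \in (0, r_a]$ with $M \phi(\rho) = a$, and the left half of \eqref{chiti} gives
$$ \int_D u_+ \geq a H(\rho) |B_\rho|.$$
Define $r_b \leq \rho'$ by $|B_{r_b}| = |\{u < -b\}|$ and $|B_{\rho'}| = |\{u < 0\}|$. The right half of \eqref{chiti}, applied to $-u$, gives
$$ \int_D u_- \leq b H(r_b) |B_{r_b}| + b \left(|B_{\rho'}| - |B_{r_b}|\right) \leq b H(\rho') |B_{\rho'}|.$$
The two integrals are equal, and $\rho^d + \rho'^d \leq R^d$. If $\rho \leq \rho'$, then $\rho^d \leq R^d/2$. If $\rho > \rho'$, then $a \rho^d \leq b \rho'^d$ because $H$ is increasing, and so $\rho^d \leq b R^d/(a+b)$. In both cases $\rho \leq \theta^{1/d} R$, and $M = a/\phi(\rho)$.
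\end{proof}

In Theorem \ref{thm1} we rescale so that $\mu_1 = 1$. The Szeg\H{o}--Weinberger inequality \cite{wein} then says that $R \leq p_d < j_d$. The choice $a = \max_{\partial D} u$, $b = -\min_{\partial D} u$ gives \eqref{theta}. The choice $a = b = \|u\|_{L^\infty(\partial D)}$, for both $u$ and $-u$, gives the first inequality in \eqref{main}.

\subsection{Inequalities for Bessel functions.}
\begin{lemma}\label{bessel} For all $d \geq 2$,
$$ d+1 < p_d^2 < q_d := d + 1 + \frac{2d+17}{d^2+10d+29} \qquad \mbox{and} \qquad \frac{1}{\phi_d(2^{-1/d} p_d)} < 1.67.$$
\end{lemma}
\begin{proof} Let $0 < z = r^2 \leq d+2$ and $n \geq d$. The terms of the alternating series
$$ \phi_n(r) = \sum_{i=0}^{\infty} \frac{(-z/2)^i}{i! \, n(n+2) \cdots (n+2i-2)}$$
decrease in size, so $0 \leq 1 - z/(2n) < \phi_n(r) < 1$. Put $Q_n = n \phi_n/\phi_{n+2}$. The series shows that
$$ Q_n = n - \frac{z}{Q_{n+2}} \qquad \mbox{and} \qquad \frac{\partial}{\partial z} \log \phi_n = -\frac{1}{2 Q_n}.$$
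From $Q_{d+6} > d + 6 - z/2 > z/2$ we obtain successively
$$ Q_{d+4} > d+2, \qquad Q_{d+2} > d+1, \qquad Q_d > d - \frac{z}{d+1}.$$
The test function $x_1$ shows $p_d^2 \leq d+2$. A first eigenfunction of the unit ball is $x_1 \phi_{d+2}(p_d |x|)$, and its boundary condition reads $z = Q_{d+2}$ at $z = p_d^2$. Hence $p_d^2 > d+1$. At this value of $z$ we then have $Q_{d+4} < d + 4 - (d+1)/(d+6)$. Inserting this into $z = d+2 - z/Q_{d+4}$ gives $p_d^2 < q_d$.

Let $y \leq 1$ be an upper bound for $2^{-2/d} q_d/d$. Then
$$ \phi_d(2^{-1/d} p_d) \geq \phi_d(\sqrt{yd}) \geq P := 1 - \frac{y}{2} + \frac{d \, y^2}{8(d+2)} - \frac{d^2 y^3}{48(d+2)(d+4)}.$$
In the following table $y$ is rounded up and $P$ is rounded down.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
$y$ & .8491 & .9110 & .9359 & .9488 & .9567 & .9621 & .9661 & .9692 & .9717 \\
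$P$ & .6183 & .6026 & .5993 & .5989 & .5992 & .5997 & .6002 & .6007 & .6011
\end{tabular}
\end{center}
All values of $P$ exceed $1/1.67 = 0.59880\dots$, and the first one gives $K_2 \leq 1.62$.

For $d \geq 11$ we use $q_d/d \leq 1 + 1/d + 2/d^2 \leq \exp(1/d + 1.5/d^2)$. We may therefore take $y = \exp(-0.386/d + 1.5/d^2) \leq 1$. The lower bound on $Q_d$ gives
$$ -\log \phi_d(\sqrt{yd}) \leq \frac12 \int_0^y \Big(1 + \frac{s}{d}\Big) ds \leq \frac12 \exp\Big(\frac{0.114}{d} + \frac{1.5}{d^2}\Big) < 0.512 < \log 1.67. \qedhere$$
\end{proof}

\subsection{A Neumann sieve.} In this section $d$ is fixed. Let $D$ be a smooth domain with connected boundary $\Gamma$. We use normal coordinates $(x,s)$ outside $D$, where $x \in \Gamma$ and $s$ is the distance to $\Gamma$. Let $\tau$ and $\beta$ be smooth positive functions on $\Gamma$, and assume that these coordinates are valid on the closure of the shell $A = \{0 < s < \tau(x)\}$. For $f = (f^-, f^+) \in H^1(D) \oplus H^1(A)$, write $[f] = f^+ - f^-$ on $\Gamma$ and set
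$$ \cE(f) = \int_{D \cup A} |\nabla f|^2 + \int_{\Gamma} \beta [f]^2.$$
We number the eigenvalues of this form on $L^2(D \cup A)$ starting from $0$. Its eigenfunctions solve $-\Delta v = \mu v$ with Neumann conditions on $\{s = \tau\}$ and
\begin{equation}\label{trans}
\partial_s v^- = \partial_s v^+ = \beta [v] \qquad \mbox{on}~ \Gamma.
\end{equation}

\begin{lemma}\label{sieve} Suppose the $j$-th eigenvalue $\mu$ of $\cE$ is simple, with an eigenfunction $v$ that is smooth on $\overline{D}$ and on $\overline{A}$. Then there are domains $D \subset D_h \subset \overline{D} \cup A$ with $j$-th Neumann eigenfunctions $u_h$ such that, as $h \to 0$, we have $\mu_j(D_h) \to \mu$ and $u_h \to v^-$ uniformly on $D$. The maximum and minimum of $u_h$ on $\partial D_h$ converge to those of the set $v^-(\Gamma) \cup v^+(\partial A)$.
\end{lemma}
\begin{proof} Let $U_h = D \cup (A \cap \{s > h\})$, and let $\|\cdot\|_*$ be the norm of $W^{1,q}(U_h)$ with $q = 4d/(4d-1)$. Sobolev and trace inequalities hold on $U_h$ uniformly for small $h$.

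Let $\Sigma \subset \Gamma$ be a union of geodesic balls of a common radius $r \leq h$ whose doubles are disjoint. For fixed small $h$ and $r \to 0$, the balls can be distributed so that $h^{-1} 1_{\Sigma} \to \beta$ weak-$*$ in $L^\infty(\Gamma)$. The trace map from $W^{1,q}$ to $L^1$ is compact, so we can choose $\Sigma = \Sigma_h$ with
\begin{equation}\label{hom}
\Big| \int_\Gamma (h^{-1} 1_\Sigma - \beta) \, \varphi(\cdot, s) \Big| \leq h \|\varphi\|_* \qquad \mbox{for all}~\varphi~\mbox{and}~ s \in \{0,h\}.
\end{equation}
In particular $|\Sigma| = O(h)$, so by H\"older's inequality
\begin{equation}\label{small}
\int_\Sigma |\varphi(\cdot,0)| + |\varphi(\cdot,h)| = o(1) \|\varphi\|_*.
\end{equation}
We join the two parts of $U_h$ by the channels $T_h = \Sigma \times [0,h]$ and set $D_h = U_h \cup T_h$.

\textit{Step 1: spectral convergence.} Let $f$ be smooth on $\overline{D}$ and on $\overline{A}$. Using cutoffs at scale $r$, modify $f$ on $U_h$ so that on each end of each channel it equals its value at the center of that end. Then extend it to each channel as an affine function of $s$, and call the result $P_h f$. On $U_h$, the difference $P_h f - f$ is $O(h)$, has bounded gradient and is supported on a set of measure $O(h)$. Together with \eqref{hom} this gives $\int_{D_h} |\nabla P_h f|^2 \to \cE(f)$, and the $L^2$ norms converge as well.

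Conversely, let $f_h$ be bounded in $H^1(D_h)$. Integration along normals shows $\int_{T_h} f_h^2 = O(h)$. Identify $U_h$ with $D \cup A$ by stretching the normal coordinate. A subsequence then converges to some $f$, weakly in $H^1$ and strongly in $L^2$. For smooth $\psi$ on $\Gamma$, the Cauchy--Schwarz inequality and \eqref{hom} give
$$ \int_{T_h} |\nabla f_h|^2 \geq \frac{1-Ch}{h} \int_\Sigma \Big( 2\psi \big(f_h(\cdot,h) - f_h(\cdot,0)\big) - \psi^2 \Big) \longrightarrow \int_\Gamma \beta \big(2 \psi [f] - \psi^2\big).$$
Letting $\psi \to [f]$ we find $\liminf \int_{D_h} |\nabla f_h|^2 \geq \cE(f)$. By the min-max principle, the eigenvalues of $D_h$ converge to those of $\cE$. Since $\mu$ is simple, we can normalize $u_h$ so that $\|u_h - v\|_{L^2(U_h)} \to 0$.

\textit{Step 2: uniform convergence.} Let $v_h = P_h v$, $e = u_h - v_h$ and $M = 1 + \|u_h\|_{L^\infty}$. By interpolation, $\|e\|_{L^{4d}(U_h)} = o(M)$. Let $0 \leq \varphi \in H^1(D_h)$ and write $\langle \varphi \rangle = \varphi(\cdot,h) - \varphi(\cdot,0)$. By \eqref{trans},
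$$ \int_{U_h} \nabla v_h \cdot \nabla \varphi = \mu \int_{U_h} v \varphi - \int_\Gamma \beta [v] \langle \varphi \rangle + o(1) \|\varphi\|_*.$$
In the channels, $\nabla v_h$ is tangent to the walls, $\partial_s v_h = [v]/h + O(1)$ and $\Delta v_h = O(1/h)$. With \eqref{small} this gives
$$ \int_{T_h} \nabla v_h \cdot \nabla \varphi = \frac1h \int_\Sigma [v] \langle \varphi \rangle + o(1) \|\varphi\|_* + O\Big(\frac1h \int_{T_h} \varphi\Big).$$
We subtract both identities from the weak equation for $u_h$ and use \eqref{hom}:
$$ \Big| \int_{D_h} \nabla e \cdot \nabla \varphi \Big| \leq o(M) \|\varphi\|_* + \frac{CM}{h} \int_{T_h} \varphi.$$
Let $\zeta = s(h-s)$ on $T_h$ and $\zeta = 0$ on $U_h$. We have $-\Delta \zeta \geq 1$ in the channels and $|\nabla \zeta| = h$ at their ends, so $\int_{T_h} \varphi \leq \int_{D_h} \nabla \zeta \cdot \nabla \varphi + o(h) \|\varphi\|_*$ by \eqref{small}. Hence, for either sign, $w = \pm e - CM \zeta/h$ satisfies
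$$ \int_{D_h} \nabla w \cdot \nabla \varphi + \int_{U_h} w \varphi \leq \eta \|\varphi\|_* \qquad \mbox{with}~ \eta = o(M).$$
Take $\varphi = (w - c)_+$ with $c \geq 0$, and let $m(c) = |U_h \cap \{w > c\}|$. H\"older's inequality gives $\|\varphi\|_{H^1(U_h)} \leq C \eta \, m(c)^{1/2 - 1/(4d)}$. The embedding of $H^1(U_h)$ in $L^{2d/(d-1)}$ then gives
$$ m(c') \leq \Big(\frac{C \eta}{c' - c}\Big)^{\frac{2d}{d-1}} m(c)^{\frac{2d-1}{2d-2}} \qquad \mbox{for}~ c' > c.$$
The last exponent exceeds $1$, so Stampacchia's iteration \cite{stam} yields $m(c_0) = 0$ for some $c_0 \leq C\eta$. The test function $(w - c_0)_+$ vanishes on $U_h$. Its gradient therefore vanishes everywhere, and $w \leq c_0$ on all of $D_h$.

Since $\zeta \leq h^2$, we have shown $\|e\|_{L^\infty(D_h)} = o(M)$. The functions $v_h$ are uniformly bounded, so $M$ is bounded and $e \to 0$ uniformly. The assertions of the lemma are evident for $v_h$, and thus hold for $u_h$.
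\end{proof}

For fixed $h$, the edges of $D_h$ can be rounded off with uniform Lipschitz constants. Under this approximation the spectrum converges and the eigenfunctions are uniformly H\"older continuous \cite{nittka}. So the $D_h$ may be taken smooth.

\subsection{Finishing the proof of Theorem \ref{thm1}.} We place a spherical sieve of radius $\rho$ inside $B_R$, where
\begin{equation}\label{R}
\rho^2 < R^2 < \frac{(d+2)(d-1)}{d} = d + 1 - \frac2d.
\end{equation}
Thus $D = B_\rho$ and $A = \{\rho < |x| < R\}$. Let $\chi$ be the radial solution of $-\Delta \chi = \chi$ with $\chi(R) = 1$ and $\chi'(R) = 0$. As long as $\chi$ is positive on $[r,R]$,
\begin{equation}\label{chi}
0 \leq \chi'(r) = r^{1-d} \int_r^R \chi(s) s^{d-1} ds \leq \frac{R^d - r^d}{d \, r^{d-1}}.
\end{equation}
Assume that $\chi > 0$ on $[\rho, R]$; this will follow from \eqref{chi} in our examples. Set
$$ v^- = \frac{\phi}{\phi(\rho)}, \qquad v^+ = -b \chi, \qquad b = \frac{H(\rho) |B_\rho|}{\int_A \chi}.$$
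Then $v$ has mean zero, so its two radial derivatives at $\rho$ agree. They are negative, as is $[v]$. Hence \eqref{trans} holds for a constant $\beta > 0$, and $v$ is an eigenfunction of $\cE$ with eigenvalue $1$.

We claim that this is the first nontrivial eigenvalue and that it is simple. Since $\phi$ and $\chi$ are positive, Sturm comparison shows that the nonzero radial Neumann eigenvalues of $B_\rho$ and of $A$ exceed $1$. Dropping the jump term, we see that $\cE$ has at most two radial eigenvalues in $[0,1]$. These are $0$ and $1$, so every radial $g$ satisfies
$$ \cE(g) \geq \int_{B_R} g^2 - \frac{1}{|B_R|} \Big(\int_{B_R} g\Big)^2.$$
Multiplying $g$ by a nonconstant spherical harmonic of mean square $1$ adds at least $(d-1)\int g^2/|x|^2$ to the energy. By Cauchy--Schwarz and \eqref{R}, for $g \neq 0$,
$$ \frac{1}{|B_R|} \Big(\int_{B_R} g\Big)^2 \leq \frac{d R^2}{d+2} \int_{B_R} \frac{g^2}{|x|^2} < (d-1) \int_{B_R} \frac{g^2}{|x|^2}.$$
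So all nonradial eigenvalues exceed $1$, which proves the claim. Lemma \ref{sieve} now provides first nontrivial eigenfunctions with
$$ u_h(0) \to \frac{1}{\phi(\rho)}, \qquad \max_{\partial D_h} u_h \to 1, \qquad \min_{\partial D_h} u_h \to -b.$$

\textit{High dimensions.} Let $R^2 = d + 1 - 3/d$ and let $\sigma = (\rho/R)^d$ range over a compact subset of $(0,1)$. Then $R - \rho = O(R/d)$, and \eqref{chi} gives $\chi = 1 + O(1/d)$. Therefore
$$ b = \frac{\sigma}{1-\sigma} + O(1/d).$$
Given $\theta \in [1/2,1)$, we can by continuity choose $\sigma = \theta + O(1/d)$ so that $b/(1+b) = \theta$. By Lemma \ref{bessel}, $\rho^2 = \theta^{2/d} p_d^2 + O(1/d)$. Then \eqref{log2} shows that
$$ \frac{1}{\phi(\rho)} = \frac{1}{\phi(\theta^{1/d} p_d)} + O(d^{-2}),$$
which is Remark (3). For $\theta = 1/2$ we have $b = 1$, so $K_d = 1/\phi(2^{-1/d} p_d) + O(d^{-2})$. Since $2^{-2/d} p_d^2 = d + 1 - 2 \log 2 + O(1/d)$, formula \eqref{log2} gives \eqref{asym}.

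\textit{The plane.} Let $\rho^2 = 0.9$, so that $0.7873 < \phi_2(\rho) < 0.7874$ and $H(\rho) |B_\rho| < 1.02 \pi$. For $R^2 = 2$, integrating \eqref{chi} gives
$$ 1 - \chi(r) \leq \frac12 \log \frac{2}{r^2} - \frac{2 - r^2}{4}.$$
The right side is convex in $r^2$, vanishes at $R$ and is less than $1/8$ at $\rho$. Hence $\int_A \chi > \frac{15}{16} \cdot 1.1 \pi > 1.03 \pi$ and $b < 1$. This remains true for $R^2$ slightly below $2$, where \eqref{R} holds. So $K_2 \geq 1/0.7874 > 1.27$. \qed

\subsection{Thin shells.}
\begin{lemma}\label{shell} Let $D$ be a smooth domain with connected boundary $\Gamma$ and let $\mu_{j-1}(D) < \Lambda < \mu_j(D)$. Let $w \in C^\infty(\overline{D})$ solve $-\Delta w = \Lambda w$ with $J := -\partial_s w > 0$ on $\Gamma$. For every $\eps > 0$ there is a domain $D' \supset D$, contained in the $\eps$-neighborhood of $D$, such that $|\mu_j(D') - \Lambda| < \eps$ and a $j$-th eigenfunction $u$ of $D'$ satisfies
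$$ |u - w| < \eps \quad \mbox{on}~D, \qquad \big|\max_{\partial D'} u - \max_\Gamma w\big| < \eps.$$
\end{lemma}
\begin{proof} We use the shell $A$ of thickness $\tau = \delta J$ and let $\delta \to 0$. Let $\chi$ solve $-\Delta \chi = \Lambda \chi$ in $A$, with $\chi = 1$ on $\Gamma$ and Neumann conditions on $\{s = \tau\}$. The first eigenvalue of this mixed problem is at least $c \delta^{-2}$, so $\chi$ exists and the comparison principle holds.

For fixed $\gamma > 0$, the function $B = 1 + \gamma \Lambda s (\gamma \tau - s/2)$ satisfies $-\Delta B - \Lambda B = (\gamma - 1) \Lambda + O(\delta)$. Its normal derivative on $\{s = \tau\}$ is $\gamma(\gamma-1) \Lambda \tau + O(\delta^2)$. For small $\delta$ it is thus a supersolution if $\gamma > 1$ and a subsolution if $\gamma < 1$. With $b = 1/(\Lambda \delta)$ it follows that $\chi \to 1$ and $J_\delta := b \, \partial_s \chi|_\Gamma \to J$ uniformly.

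Set $v^+ = -b\chi$, and let $v^-$ solve $-\Delta v^- = \Lambda v^-$ in $D$ with $\partial_s v^- = -J_\delta$. Since $\Lambda$ is not a Neumann eigenvalue of $D$, this solution exists and converges uniformly to $w$. Then \eqref{trans} holds with
$$ \beta = \frac{J_\delta}{b + v^-} = \frac{J_\delta}{b} + O(\delta^2), \qquad 0 < \beta = O(\delta),$$
so $v$ is an eigenfunction of $\cE$ with eigenvalue $\Lambda$.

It remains to find its index. Test functions vanishing on $A$ show that the $(j-1)$-st eigenvalue of $\cE$ is at most $\mu_{j-1}(D) + O(\delta) < \Lambda$. Next, write $f^+ = \chi g$. Integration by parts gives
$$ \cE(f) - \Lambda \int f^2 = \int_D \big(|\nabla f^-|^2 - \Lambda (f^-)^2\big) + \int_A \chi^2 |\nabla g|^2 + \int_\Gamma \Big(\beta (g - f^-)^2 - \frac{J_\delta}{b} g^2\Big).$$
Impose the $j+1$ conditions that $\int_\Gamma g = 0$ and that $f^-$ be orthogonal to the eigenfunctions of $D$ of index less than $j$. Poincar\'e's inequality on $\Gamma \times (0,1)$, in the variables $(x, s/\tau)$, gives $\int_A |\nabla g|^2 \geq c \delta \int_\Gamma g^2$. With $X = \|f^-\|_{H^1(D)}$ and $Y = \|g\|_{L^2(\Gamma)}$, the right side is therefore at least
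$$ c X^2 + \frac12 \int_A |\nabla g|^2 + c \delta Y^2 - C \delta X Y - C \delta^2 Y^2.$$
This is positive for $f \neq 0$ and small $\delta$, so the $(j+1)$-st eigenvalue exceeds $\Lambda$. Hence $\Lambda$ is the $j$-th eigenvalue and is simple, and Lemma \ref{sieve} applies.
\end{proof}

Take $D = B_1$ and $w = \phi(\sqrt{\Lambda} |x|)$ with $\Lambda$ slightly larger than $j_d^2$. Then $w < 0$ on $\Gamma$, and $\lambda_1(D')$ is close to $j_d^2$ by domain monotonicity. This is the example announced at the end of \S 2.2.

The main consequence of Lemma \ref{shell} is the following. If $D$ is smooth, has connected boundary and contains a ball of radius $r$, then
\begin{equation}\label{inradius}
\log S_{d,k} \geq \frac{\mu_k(D) \, r^2}{2d}.
\end{equation}
Indeed, let $0 < \Lambda < \min(\mu_k, \lambda_1)$ not be a Neumann eigenvalue, and let $-\Delta w = \Lambda w$ with $w = 1$ on $\Gamma$. Then $w > 1$ in $D$, and $J > 0$ by Hopf's lemma. Lemma \ref{shell} and comparison on the ball give $S_{d,k} \geq \max w \geq 1/\phi(\sqrt{\Lambda} r)$. If $\mu_k < \lambda_1$, we let $\Lambda \to \mu_k$ and use \eqref{log1}. Otherwise we let $\Lambda \to \lambda_1$; then $\max w \to \infty$ and $S_{d,k} = \infty$.

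\subsection{Inequalities for eigenvalues.} To apply Lemma \ref{upper} to higher eigenfunctions we need an upper bound on $\mu_k$. In \S 3.6 and \S 3.7 we assume $|D| = |B_{\sqrt{d}}|$, and integrals over $D$ are taken with respect to the uniform probability measure. For a bounded potential $V \geq 0$, let $\nu_0 < \nu_1 \leq \dots$ be the Neumann eigenvalues of $-\Delta + V$. Let $w_j$ be real orthonormal eigenfunctions and let $N(\lambda) = \#\{j : \nu_j \leq \lambda\}$. Note that $\nu_j \geq \mu_j$. The purpose of the potential is to remove eigenfunctions concentrated on tiny parts of $D$.

\begin{lemma}\label{count} Fix $0 < \eps \leq 1/12$. Suppose that $\mu_k(D) > \Lambda \geq 1$ and that $M := d \Lambda^2 k = e^{o(d)}$. For large $d$ there is a bounded $V \geq 0$ such that
\begin{enumerate}
\item[(i)] $\nu_0 \leq 1/d$;
\item[(ii)] the function $\varrho = \sum_{\nu_j \leq \Lambda - 1} w_j^2$ satisfies $\int_{\{\varrho > M\}} \varrho \leq 1/d$;
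\item[(iii)] $k \geq (\eps^3 d/(3m))^m N(\eps)$ for all integers $m \geq 1$ with $(1+6\eps) m \leq \Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof} The functional $\mathcal{J}(V) = \sum_j (\Lambda - \nu_j)_+^2 + M \int V$ is continuous and nonnegative on the cone of nonnegative functions in $L^\infty(D)$. By Ekeland's principle \cite{ekeland} there is $V$ in this cone with $\mathcal{J}(V) \leq \mathcal{J}(0) \leq k \Lambda^2$ and $\mathcal{J}(V') \geq \mathcal{J}(V) - \|V' - V\|_\infty/d$ for all $V' \geq 0$. Then $\nu_0 \leq \int V \leq 1/d$. Let $F = \{\varrho > M\}$. Differentiating in the direction $1_F$ by first order perturbation theory, we get
$$ 2 \int_F \varrho \leq 2 \sum_j (\Lambda - \nu_j)_+ \int_F w_j^2 \leq \int_F M + \frac1d \leq \int_F \varrho + \frac1d.$$
This proves (i) and (ii).

Let $X_{ij} = \int x \, w_i w_j \in \R^d$. We test the equation for $w_j$ with $|x|^2 w_j$, and the equations for $w_i$ and $w_j$ with $x w_j$ and $x w_i$. This gives two classical identities (compare \cite{hs}):
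\begin{equation}\label{sum}
\sum_i (\nu_i - \nu_j) |X_{ij}|^2 = d, \qquad (\nu_i - \nu_j) X_{ij} = \int (w_j \nabla w_i - w_i \nabla w_j).
\end{equation}
Let $\lambda \geq \eps$ satisfy $\lambda' := \lambda + 1 + 5\eps \leq \Lambda$, and put $n = N(\lambda')$. Let $f_j = f(\nu_j)$, where $f = 1$ on $[0,\lambda]$, $f = 0$ on $[\lambda + \eps, \infty)$ and $f$ is affine in between. Set
$$ L(x,y) = \sum_j f_j w_j(x) w_j(y), \qquad Z = \iint L^2 = \sum_j f_j^2 \geq N(\lambda) \geq 1.$$
We estimate from both sides the quantity
$$ W = \iint |x-y|^2 L(x,y)^2 = \sum_{i,j} (f_i - f_j)^2 |X_{ij}|^2.$$

By the second identity in \eqref{sum} and Bessel's inequality, the terms with $i,j < n$ contribute at most $4 \eps^{-2} \sum_{i<n} \int |\nabla w_i|^2 \leq 4 \lambda' n/\eps^2$. If $i \geq n$ and $f_j \neq 0$, then $\nu_i - \nu_j \geq 1 + 4\eps$. By the first identity in \eqref{sum}, the remaining terms contribute at most
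$$ \frac{2}{1+4\eps} \sum_{j < n \leq i} f_j^2 (\nu_i - \nu_j) |X_{ij}|^2 = \frac{2}{1+4\eps} \Big( dZ - \frac12 \sum_{i,j<n} (f_j^2 - f_i^2)(\nu_i - \nu_j) |X_{ij}|^2 \Big).$$
The last sum is nonnegative since $f$ is nonincreasing. Thus
$$ W \leq 4 \lambda' n/\eps^2 + 2(1 - 3\eps) dZ.$$

For the lower bound, let $E = \{(x,y) \in D^2 : |x-y|^2 \leq 2(1-\eps) d\}$. By Riesz's rearrangement inequality \cite{ll}, the probability of $E$ is largest when $D$ is a ball (a similar reduction is used in \cite{sv}). For the ball, the orthogonal change of variables to $(x-y, x+y)/\sqrt{2}$ and the bound $|x|^2 + |y|^2 \leq 2d$ show that this probability is at most
$$ \frac{d}{2} \int_0^{1-\eps} s^{d/2-1} (2-s)^{d/2} ds \leq d (1-\eps^2)^{d/2-1}.$$
We have $L(x,y)^2 \leq \varrho(x) \varrho(y)$ and $\int L(x,y)^2 dy \leq \varrho(x)$. So, for large $d$,
$$ \iint_E L^2 \leq 2 \int_F \varrho + M^2 d (1-\eps^2)^{d/2-1} \leq \eps Z,$$
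and therefore $W \geq 2(1-2\eps) dZ$. Comparing the two bounds on $W$ gives
$$ N(\lambda') \geq \frac{\eps^3 d}{2 \lambda'} N(\lambda).$$
We apply this $m$ times, starting from $\lambda = \eps$. At each step $\lambda' \leq (1+6\eps) m \leq 3m/2$. Since $N(\Lambda) \leq k$, we obtain (iii).
\end{proof}

\subsection{The upper bound in Theorem \ref{thm2}.} We first check that $G_\ell$ is continuous. Replacing $a$ by $1$ with probability $p$ shows $G_\ell((1-p)^\ell t) \geq G_\ell(t)^{1-p}$. Together with monotonicity, this gives continuity at $t > 0$. At $t = 0$ we use that $a \equiv 1/\ell$ is always admissible and that every admissible $a$ has $\mathbb{P}(a < 1/\ell) \leq t^{1/\ell}$.

The assumption $\log k = o(d)$ implies $\ell = o(d)$. Passing to subsequences, we may assume that either $\ell \to \infty$, or $\ell$ is fixed and $t$ converges. In the second case we denote the limit by $t \in [0,1]$, so that $k = (t + o(1)) d^\ell/\ell!$. By Lemma \ref{upper} with $R^2 = \mu d$, and by \eqref{log1}, it suffices to show that
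$$\mu_k(D) \leq (1+o(1)) G_\ell(t) \qquad \mbox{whenever}~ |D| = |B_{\sqrt{d}}|.$$

Suppose $\ell \to \infty$. Fix $\eps$ and let $m = \lceil (1+\eps) \ell \rceil$. If $\mu_k(D) > (1+6\eps) m$, Lemma \ref{count} gives
$$ \Big(\frac{\eps^3 d}{3m}\Big)^m \leq k \leq \Big(\frac{2ed}{\ell}\Big)^\ell.$$
This is false for large $d$, because $d/\ell \to \infty$. Hence $\mu_k(D) \leq (1+o(1)) \ell$.

Now let $\ell$ be fixed. Suppose that $\mu_k(D) > \Lambda$ along a sequence of dimensions, for a fixed $\Lambda > \ell$. We must show that $\Lambda \leq G_\ell(t)$. Apply Lemma \ref{count} with $m = \ell$ and a small $\eps$. Then $\eps \leq \Lambda - 1$, and (iii) gives $N(\eps) = O(1)$.

\textit{Step 1: a spectral gap.} Along a subsequence, there is a fixed $n \geq 1$ such that $\nu_0, \dots, \nu_{n-1}$ tend to $0$ and $\nu_n$ is bounded away from $0$. If $n \geq 2$, we add the indicator function of $\{w_1 < 0\}$ to the potential. The positive and negative parts of $w_1$ have Rayleigh quotient $\nu_1$ for the old operator. Testing with the positive part shows that the new lowest eigenvalue still tends to $0$.

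Suppose that $n$ of the new eigenvalues tended to $0$. The span of their eigenfunctions would be $o(1)$-close to the span of $w_0, \dots, w_{n-1}$. It would thus contain a unit vector that is $o(1)$-close in $L^2$ to the normalized negative part of $w_1$. Such a vector has new energy at least $1 - o(1)$, a contradiction. So $n$ decreases, and after finitely many steps $n = 1$.

Let $\psi > 0$ be the resulting normalized ground state, and let $\pi$ be the probability measure with density $\psi^2$. For a polynomial $f$, the energy of $\psi f$ is $\int |\nabla f|^2 d\pi + o(1) \int f^2 d\pi$, where the $o(1)$ is the ground state energy. This has two consequences.
\begin{enumerate}
\item[(a)] $\operatorname{Var}_\pi f \leq C \int |\nabla f|^2 d\pi$, with $C$ independent of $d$.
\item[(b)] Fix $\Lambda'' < \Lambda$. For large $d$, a space of polynomials on which $\int |\nabla f|^2 d\pi \leq \Lambda'' \int f^2 d\pi$ has dimension at most $k$.
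\end{enumerate}

After a rigid motion, $\pi$ is centered and has diagonal covariance, with variances $1/a_1, \dots, 1/a_d$. By (a), $a_i \geq 1/C$. The function $\psi$ has energy $o(1)$ also for the potential $V$ of Lemma \ref{count}. It is therefore $o(1)$-close to its projection onto the $w_j$ with $\nu_j \leq \eps$, and the square of this projection is at most $\varrho$. By (ii),
$$\pi(F) \leq 2M |F|/|D| + o(1) \qquad \mbox{for all sets}~F.$$
For fixed $\eta > 0$, the ellipsoid $\{\sum a_i x_i^2 \leq (1+\eta) d\}$ has $\pi$-measure at least $\eta/(1+\eta)$ by Markov's inequality. Its volume is $(1+\eta)^{d/2} |D| \prod a_i^{-1/2}$. As $M = e^{o(d)}$ and $\eta$ is arbitrary,
\begin{equation}\label{det}
\frac1d \sum_{i=1}^d \log a_i \leq o(1).
\end{equation}

\textit{Step 2: the moments of $\pi$ are nearly Gaussian.} We iterate (a) on Appell polynomials, a device familiar from work on log-concave measures (see e.g. \cite{bk}). Define symmetric tensors $A_n(x)$ by
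$$ \frac{e^{\xi \cdot x}}{\int e^{\xi \cdot y} d\pi(y)} = \sum_{n \geq 0} \frac{\langle A_n(x), \xi^{\otimes n} \rangle}{n!}.$$
For $n \geq 1$ and a symmetric tensor $T$, the polynomial $\langle A_n, T \rangle$ has mean zero, and its $i$-th partial derivative is $n \langle A_{n-1}, T(e_i, \cdot) \rangle$. By (a) and induction, $\int \langle A_n, T \rangle^2 d\pi \leq C_n |T|^2$, where $|\cdot|$ is the Hilbert--Schmidt norm.

The cumulant tensors of $\pi$ satisfy $\kappa_{n+1}(e_i, \cdot) = \int x_i A_n d\pi$. Choosing this tensor as $T$ and using Cauchy--Schwarz gives $|\kappa_{n+1}(e_i, \cdot)| = O(1)$. Hence $|\kappa_n|^2 = O(d)$ for each fixed $n \geq 2$.

The moment tensor of order $2m$ is a sum of products of cumulants, indexed by partitions of $2m$ points without singletons. The pairings give the moments of the Gaussian with the same covariance. Every other partition has at most $m-1$ blocks. So the two moment tensors differ by a tensor of squared norm $O(d^{m-1})$.

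\textit{Step 3: counting monomials.} Fix $m \geq 1$ and $0<\Lambda' < \Lambda'' < \Lambda$. Let $\mathcal{I}_m$ be the family of $m$-element sets $I \subset \{1, \dots, d\}$ with $a_I := \sum_{i \in I} a_i < \Lambda'$. Consider the form $\int (\Lambda'' f^2 - |\nabla f|^2) d\pi$ on the span of the monomials $\prod_{i \in I} \sqrt{a_i} \, x_i$, $I \in \mathcal{I}_m$. For the Gaussian its matrix is diagonal, with entries $\Lambda'' - a_I > \Lambda'' - \Lambda'$.

The matrix for $\pi$ differs from this by a matrix of squared Hilbert--Schmidt norm $O(d^{m-1})$. Indeed, the factors $\sqrt{a_i}$ are bounded. The term $f^2$ involves moments of order $2m$. The term $|\nabla f|^2$ is a sum over $i \in I \cap I'$ of moments of order $2m-2$, and contributes $d \cdot O(d^{m-2})$. The form is thus positive on a subspace of codimension $O(d^{m-1})$, and (b) gives
$$ |\mathcal{I}_m| \leq k + O(d^{m-1}).$$

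Let $a = a_i/\Lambda'$, with $i$ chosen uniformly at random. The cases $m = \ell$ and $m = \ell+1$ give
$$ \mathbb{P}\big(a^{(1)} + \dots + a^{(\ell)} < 1\big) \leq t + o(1), \qquad \mathbb{P}\big(a < \tfrac{1}{\ell+1}\big) = o(1).$$
Truncating $a$ to $[1/(\ell+1), 1]$ does not increase the first probability. It increases $\mathbb{E} \log a$ by at most $o(1)$, since $a$ is bounded away from $0$. By \eqref{det} we conclude that $\Lambda' \leq (1+o(1)) G_\ell(t + o(1))$. Letting $\Lambda' \to \Lambda$ gives $\Lambda \leq G_\ell(t)$. \qed

\subsection{The lower bound in Theorem \ref{thm2}.} If $\ell \to \infty$ or $t = 0$, we use \eqref{inradius} for the unit ball. For each spherical harmonic of degree $n$, the first associated eigenvalue is at least $n(n+d-2)$, and the second is at least $j_d^2$. There are at most $\binom{d+\ell-1}{\ell-1} \leq k$ independent harmonics of degree less than $\ell$. Since $\ell = o(d)$, we get $\mu_k(B_1) \geq \ell(d-1)$ for large $d$, as required.

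Now let $\ell$ be fixed and $t > 0$. The upper bound was in terms of the volume, whereas \eqref{inradius} involves the inradius. We therefore need a domain whose low spectrum resembles that of an eccentric ellipsoid, but whose inradius is almost the radius of the ball of equal volume.

By continuity of $G_\ell$, it suffices to consider a random variable $a$ with values in $[1/(\ell+1),1]$ and
$$t' := \mathbb{P}\big(a^{(1)} + \dots + a^{(\ell)} < 1\big) < t.$$
After rounding up, we may assume that $a$ takes finitely many values $c_1, \dots, c_m$, with probabilities $\alpha_1, \dots, \alpha_m > 0$. Split $x \in \R^d$ into blocks $x_b \in \R^{d_b}$ with $d_b = \alpha_b d + O(1)$, and set
$$ \xi_b = \sqrt{c_b/d_b} \, |x_b|, \qquad g = \prod_{b=1}^m c_b^{d_b/d} \longrightarrow \exp(\mathbb{E} \log a).$$
Fix $\delta \in (0,1)$. For a small fixed $\eta > 0$ and $n = \lceil \eta d \rceil$, let
$$ D = \Big\{ x \in \R^d :~ \frac{|x|^2}{2(\ell+1) d} + \frac{1}{2m} \Big(\prod_{b=1}^m \xi_b^{2 d_b}\Big) \sum_{b=1}^m \xi_b^{2n} < 1 \Big\}.$$
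The defining polynomial has positive radial derivative away from the origin, so $D$ is smooth with connected boundary. It contains the set $\{\max_b \xi_b < 1\}$.

On the ball $|x|^2 \leq (1-\delta) d/g$ the first term is less than $1/2$ and the $\xi_b$ are bounded independently of $d$ and $\eta$. Moreover $\prod \xi_b^{2d_b} \leq (g |x|^2/d)^d \leq (1-\delta)^d$ there, by the AM--GM inequality. So $D$ contains this ball if $\eta$ is small and $d$ is large.

We claim that $\mu_k(D) > 1 - \delta$ for large $d$. In the variables $y_b = \log \xi_b$, the uniform probability measure on $D$ has density proportional to $\exp(\sum d_b y_b)$ on a set $\omega \subset \R^m$. This set is convex, being a sublevel set of a sum of exponentials of linear functions, and it contains the negative orthant. On $\omega$,
$$ \sum_b d_b y_b \leq C - n \max_b (y_b)_+, \qquad \sum_b d_b y_b \leq d \max_b (y_b)_+ - \big(\min_b d_b\big) \max_b (y_b)_-.$$
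A suitable convex combination of these inequalities gives $\sum d_b y_b \leq C - c \, d |y|$. Hence $\mathbb{E} |y|^2 = O(d^{-2})$.

Every log-concave probability measure satisfies $\operatorname{Var} f \leq C \, \mathbb{E}|y|^2 \cdot \mathbb{E} |\nabla_y f|^2$ with a universal constant \cite{bobkov, kls}. Since $|x_b|^2 = O(d)$ on $D$, all functions $f$ of $y$ satisfy
\begin{equation}\label{gap}
\operatorname{Var} f \leq \frac{C}{d} \, \mathbb{E} |\nabla_x f|^2.
\end{equation}

We now separate variables. Let $Y$ be a product of spherical harmonics of degrees $i_1, \dots, i_m$ in the blocks. If $\mathbb{E} f^2 = 1$, the Rayleigh quotient of $f(y) Y$ is
$$ \mathbb{E} |\nabla_x f|^2 + \mathbb{E} \Big( f^2 \sum_b \frac{i_b (i_b + d_b - 2)}{|x_b|^2} \Big).$$
If this is at most $1$, then $f$ is $o(1)$-close in $L^2$ to $\pm 1$ by \eqref{gap}. So each $Y$ contributes at most one eigenvalue in $[0,1]$. Since $y \to 0$ in probability, this eigenvalue is at least $(1 - o(1)) \sum i_b c_b$, uniformly in $Y$.

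The number of eigenvalues in $[0, 1-\delta]$ is therefore at most the number of monomials in $x$ whose degrees $i_b$ in the blocks satisfy $\sum i_b c_b < 1$. These monomials have degree at most $\ell$, and there are $(t' + o(1)) d^\ell/\ell! \leq k$ of them. This proves the claim. By \eqref{inradius},
$$ \liminf_{d \to \infty} \log S_{d,k} \geq \frac{(1-\delta)^2}{2} \exp(-\mathbb{E} \log a).$$
Letting $\delta \to 0$ and optimizing over $a$ completes the proof. \qed

\subsection{A Final Remark.} We have not determined $K_d$ exactly in any dimension $d \geq 2$. Lemma \ref{upper} is efficient when both nodal domains are balls, while the Szeg\H{o}--Weinberger inequality is efficient when their union is a ball. These requirements are incompatible. By \S 3.4 the resulting loss is only $O(d^{-2})$, but in the plane it leaves the gap $1.27 \leq K_2 \leq 1.62$. A ball with one concentric sieve is a natural candidate for the extremal configuration, and we do not know whether it is optimal. We have also not treated exponentially large $k$ in Theorem \ref{thm2}.

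\begin{thebibliography}{99}
\bibitem{bk} K. Balasubramanian and S. Kasiviswanathan, A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.
\bibitem{bb} R. Ba\~nuelos and K. Burdzy, On the ``hot spots'' conjecture of J. Rauch, J. Funct. Anal. 164 (1999).
\bibitem{bobkov} S. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, Ann. Probab. 27 (1999).
\bibitem{burdzy} K. Burdzy, The hot spots problem in planar domains with one hole, Duke Math. J. 129 (2005).
\bibitem{bw} K. Burdzy and W. Werner, A counterexample to the ``hot spots'' conjecture, Ann. of Math. 149 (1999).
\bibitem{chiti} G. Chiti, A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators, Z. Angew. Math. Phys. 33 (1982).
\bibitem{dd} J. de Dios Pont, Convex sets can have interior hot spots, arXiv:2412.06344.
\bibitem{dht} J. de Dios Pont, A. Hsu and M. A. Taylor, Sharp bounds on the failure of the hot spots conjecture, arXiv:2508.16321.
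\bibitem{djy} H. Deng, X. Jiang and X. Yang, Quantitative characterization of deviations from the hot spots conjecture on convex domains in two-dimensional space forms, arXiv:2607.17882.
\bibitem{djy2} H. Deng, X. Jiang and X. Yang, Near-boundary rigidity and strict maximum modulus for Neumann eigenfunctions on convex planar domains, arXiv:2610.18546.
\bibitem{ekeland} I. Ekeland, On the variational principle, J. Math. Anal. Appl. 47 (1974).
\bibitem{fil} N. Filonov, Inequalities between Dirichlet and Neumann eigenvalues in large dimensions, arXiv:2606.30120.
\bibitem{hs} E. Harrell and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{jn} D. Jerison and N. Nadirashvili, The ``hot spots'' conjecture for domains with two axes of symmetry, J. Amer. Math. Soc. 13 (2000).
\bibitem{kls} R. Kannan, L. Lov\'asz and M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, Discrete Comput. Geom. 13 (1995).
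\bibitem{kleefeld} A. Kleefeld, The hot spots conjecture can be false: some numerical examples, Adv. Comput. Math. 47 (2021).
\bibitem{ll} E. Lieb and M. Loss, Analysis, 2nd ed., American Mathematical Society, 2001.
\bibitem{mpw} P. Mariano, H. Panzo and J. Wang, Improved upper bounds for the Hot Spots constant of Lipschitz domains, Potential Anal. 59 (2023).
\bibitem{nittka} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, J. Differential Equations 251 (2011).
\bibitem{openai} OpenAI, Strict hot spots and absence of interior critical points on smooth simply connected planar domains, preprint (2026), github.com/openai/math.
\bibitem{stam} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965).
\bibitem{stein} S. Steinerberger, An upper bound on the Hot Spots constant, Rev. Mat. Iberoam. 39 (2023).
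\bibitem{sv} S. Szarek and D. Voiculescu, Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality, Comm. Math. Phys. 178 (1996).
\bibitem{talenti} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976).
\bibitem{watson} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.
\bibitem{wein} H. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, J. Rational Mech. Anal. 5 (1956).
\end{thebibliography}

\end{document}
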